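\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\def\R{\mathbb{R}}
\def\o{\omega}
\def\l{\lambda}
\def\vf{\varphi}
\def\bo{\bm{\omega}}
\def\bx{\bm{x}}
\def\by{\bm{y}}
\def\bz{\bm{z}}
\def\bu{\bm{u}}
\def\bv{\bm{v}}
\def\be{\bm{e}}
\def\bl{\bm{\lambda}}
\def\bg{\bm{\gamma}}
\def\ba{\bm{\alpha}}
\def\bb{\bm{\beta}}
\def\bbx{\underline{\bm{x}}}
\def\bby{\underline{\bm{y}}}
\def\bbv{\underline{\bm{v}}}
\def\bbl{\underline{\bm{\lambda}}}
\def\mm{\hat{\mu}}
\def\hs{\hat{\sigma}}
\def\hn{\hat{\nu}}
\def\cT{\mathcal{T}}
\def\cS{\mathcal{S}}
\def\cA{\mathcal{A}}
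\def\as{\mathrm{as}}
\def\sym{\mathrm{sym}}

\begin{document}

\begin{center}
{\bf\large Ruijsenaars hyperbolic system with complex parameters.\\[4pt]
Boundedness and unitarity of the spectral transform}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The wave functions of the hyperbolic Ruijsenaars system define an integral transform, which is known to be unitary for real parameters and in three further regimes. We prove that it is an isomorphism of $L^2$ spaces and of Schwartz spaces in the whole natural domain of complex periods and coupling constants. We find all parameters for which it is unitary, and show that its norm blows up at the boundary of the domain. The proofs rest on a decomposition of the normalized wave function into plane waves whose amplitudes are bounded, with all derivatives, uniformly in coordinates and spectral variables.
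\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Ruijsenaars system: known results}

In the Macdonald gauge, the hyperbolic Ruijsenaars system \cite{R1} of $n$ particles consists of the commuting difference operators
\begin{equation}
M_k=\sum_{\substack{I\subset[n]\\|I|=k}}\ \prod_{\substack{i\in I\\ j\notin I}}
\frac{\sh\frac{\pi}{\o_2}(x_i-x_j-\imath g)}{\sh\frac{\pi}{\o_2}(x_i-x_j)}\ \prod_{i\in I}e^{-\imath\o_1\partial_{x_i}},
\qquad k\in[n]=\{1,\dots,n\}.
\end{equation}
They depend on periods $\bo=(\o_1,\o_2)$ and a coupling constant $g$. Put
\[
g^*=\o_1+\o_2-g,\qquad \hat g=\frac{g}{\o_1\o_2},\qquad \hat g^*=\frac{g^*}{\o_1\o_2},\qquad
\hat\bo=\Bigl(\frac1{\o_2},\frac1{\o_1}\Bigr).
\]
We call the parameters \emph{admissible} if
\begin{equation}\label{adm}
\Re\o_1,\ \Re\o_2>0,\qquad \Re g,\ \Re g^*,\ \Re\hat g,\ \Re\hat g^*>0,
\end{equation}
and we assume this throughout. For fixed periods the admissible $g$ fill an open parallelogram $D_{\bo}$ with opposite vertices $0$ and $\o_1+\o_2$. It becomes a strip when $\o_1\o_2$ is real. The substitution $(g,\bo)\mapsto(\hat g^*,\hat\bo)$ is an involution of the admissible set, and a hat over a function, or over the constant $d$ below, means that this substitution is made in it. We also write $\nu=\Re\hat g$ and $\hn=\Re g^*$.

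Bold letters denote tuples, $\bx\cup\by$ is the concatenation of two tuples, $\bx'$ is $\bx$ without its last entry, $\bx_I=(x_i)_{i\in I}$ and $\bar I=[n]\setminus I$. Further, $\be=(1,\dots,1)$ and
\[
\bbx=\sum_i x_i,\qquad \rho(\bx)=\sum_{i<j}|\Re(x_i-x_j)|,\qquad \rho(\bx,\by)=\sum_{i,j}|\Re(x_i-y_j)|.
\]
In terms of the double sine function $S_2(z)=S_2(z|\bo)$, see Appendix \ref{AppA}, define
\begin{equation}\label{muK}
\mu(x)=\frac{S_2(\imath x)}{S_2(\imath x+g)},\qquad K(x)=\frac1{\mu(x-\imath g^*/2)}=K(-x),\qquad d=\frac1{\sqrt{\o_1\o_2}\,S_2(g)}.
\end{equation}
For a function $f$ of one variable put $f(\bx,\by)=\prod_{i,j}f(x_i-y_j)$. The measure function of an $n$-tuple is
\[
\mu(\bx)=\frac1{n!}\prod_{i\ne j}\mu(x_i-x_j).
\]

Halln\"as and Ruijsenaars \cite{HR1} constructed joint eigenfunctions of the operators $M_k$. In the normalization of \cite{BDKK3} they are given by $\Psi_\l(x)=e^{2\pi\imath\l x}$ for one particle and by
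\begin{equation}\label{rec}
\Psi_{\bl}(\bx)=d^{\,n-1}\int_{\R^{n-1}}d\by\,\mu(\by)\,K(\bx,\by)\,e^{2\pi\imath\l_n(\bbx-\bby)}\,\Psi_{\bl'}(\by),\qquad \bx,\bl\in\R^n.
\end{equation}
For empty tuples we set $\Psi=1$. The recursion shows that $\Psi_{\bl}(\bx)$ is symmetric in $\bx$ and in the periods, and that for real $a,b$
\begin{equation}\label{shift}
\Psi_{\bl}(-\bx)=\Psi_{-\bl}(\bx),\qquad
\Psi_{\bl+a\be}(\bx)=e^{2\pi\imath a\bbx}\,\Psi_{\bl}(\bx),\qquad
\Psi_{\bl}(\bx+b\be)=e^{2\pi\imath b\bbl}\,\Psi_{\bl}(\bx).
\end{equation}
Two deeper symmetries are due to Belousov, Derkachov, Kharchev and Khoroshkin. These are the duality \cite[Theorem 5]{BDKK2}
\begin{equation}\label{dual}
\Psi_{\bl}(\bx;g|\bo)=\Psi_{\bx}(\bl;\hat g^*|\hat\bo),
\end{equation}
which makes $\Psi$ symmetric in $\bl$, and the reflection symmetry \cite[Theorem 5]{BDKK4}
\begin{equation}\label{refl}
\Psi_{\bl}(\bx;g^*|\bo)=\eta(\bx)\,\hat\eta(\bl)\,\Psi_{\bl}(\bx;g|\bo),\qquad
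\eta(\bx)=\prod_{i\ne j}S_2^{-1}(\imath x_i-\imath x_j+g).
\end{equation}

We study the operators
\begin{equation}\label{TS}
(T\vf)(\bx)=\int_{\R^n}d\bl\,\mm(\bl)\,\Psi_{\bl}(\bx)\,\vf(\bl),\qquad
(S\phi)(\bl)=\int_{\R^n}d\bx\,\mu(\bx)\,\Psi_{\bl}(\bx)\,\phi(\bx)
\end{equation}
acting on symmetric functions. The duality exchanges them, and both commute with the reflection $(Rf)(\bx)=f(-\bx)$. The main theorem of \cite{BDKK3} states that for real $\o_1,\o_2,g$ they are unitary maps between $L^2_{\sym}(\R^n,\mm)$ and $L^2_{\sym}(\R^n,\mu)$, with $T^{-1}=RS$. For complex parameters, bilinear orthogonality and completeness relations were conjectured there.

Belousov and Khoroshkin \cite{BK} proved such relations on a class of analytic functions. We shall use their inversion formula \cite[Theorem 1]{BK}: for admissible parameters
\begin{equation}\label{BKinv}
TRS\,\phi=\phi
\end{equation}
whenever $\phi$ is symmetric, analytic in the strips $|\Im x_j|\le\frac12\min(\Re\o_1,\Re\o_2)$, and bounded there by $C\exp\bigl(-2\pi\nu\rho(\bx)-\varepsilon\sum_j|\Re x_j|\bigr)$ for some $\varepsilon>0$. They also extended unitarity to the four regimes described by
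\begin{equation}\label{regimes}
\{\bar\o_1,\bar\o_2\}=\{\o_1,\o_2\},\qquad \bar g\in\{g,g^*\}.
\end{equation}
The regime with real periods and $\bar g=g^*$ appeared for two particles in \cite{DKKSS}.

\subsection{Complex parameters: expectations}

The regimes \eqref{regimes} have real dimension three in the six-dimensional set of admissible parameters. Off these regimes the formula \eqref{BKinv} gives no control of $L^2$ norms, because the invariant bilinear form is not positive. One would like to know whether $T$ is still bounded and boundedly invertible, whether a better choice of weights makes it unitary, and whether the conditions \eqref{adm} can be relaxed.

To see what to expect, we absorb the measures into the kernel. Let $\sigma(x)$ be the odd analytic square root of $\mu(x)\mu(-x)$ with $\sigma(x)e^{-\pi\hat gx}\to1$ as $x\to+\infty$, see Appendix \ref{AppA}. Put
\begin{equation}\label{F}
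\sigma(\bx)=\prod_{i<j}\sigma(x_i-x_j),\qquad F_n(\bx,\bl)=\sigma(\bx)\,\hs(\bl)\,\Psi_{\bl}(\bx).
\end{equation}
Then $\sigma^2(\bx)=n!\,\mu(\bx)$, and $F=F_n$ is antisymmetric in $\bx$ and in $\bl$. For well separated particles it should be a sum of $n!$ plane waves, with coefficients built from the scattering function
\begin{equation}\label{U}
U(x)=-\frac{\mu(x)}{\mu(-x)}=\frac{S_2(\imath x+\o_1)\,S_2(\imath x+\o_2)}{S_2(\imath x+g)\,S_2(\imath x+g^*)}
\end{equation}
and its dual $\hat U$. For real periods and $\Re g\le\max(\o_1,\o_2)$ such an asymptotics is a theorem of Halln\"as and Ruijsenaars \cite{HR3}. The function $U$ is bounded on $\R$, but its modulus need not be $1$. This suggests that $T$ is always bounded and seldom unitary.

The difficulty is uniformity. Boundedness of $T$ depends on the behaviour of $F$ when $\bx$ and $\bl$ are both large, possibly near the walls $x_i=x_j$, $\l_k=\l_l$. The remainder estimate of \cite{HR3} grows polynomially in one of the two tuples. The bounds of \cite{BDKK2,BK} account for one of the factors $\sigma,\hs$ at a time and lose a small exponential.

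\subsection{Statements}

Let $\|\cdot\|_\mu$ be the norm of $L^2_{\sym}(\R^n,|\mu|)$. Denote by $\cS_\mu$ the space of symmetric functions $\phi$ such that $\sigma\phi$ lies in the Schwartz space $\cS(\R^n)$, with the topology induced from the latter. It contains all smooth symmetric functions with compact support. We define $\|\cdot\|_{\mm}$ and $\cS_{\mm}$ in the same way. The main result is the following.

\begin{theorem}\label{thm-iso}
Let the parameters be admissible and $n\ge1$.
\begin{enumerate}
\item[(i)] The maps $T\colon\cS_{\mm}\to\cS_\mu$ and $S\colon\cS_\mu\to\cS_{\mm}$ are topological isomorphisms.
\item[(ii)] They extend to bounded operators between $L^2_{\sym}(\R^n,|\mm|)$ and $L^2_{\sym}(\R^n,|\mu|)$, and
\begin{equation}\label{inverse}
T^{-1}=RS,\qquad \|T^{-1}\|=\|T\|.
\end{equation}
For all $\vf,\psi\in L^2_{\sym}(\R^n,|\mm|)$ we have
\begin{equation}\label{parseval}
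\int_{\R^n}d\bx\,\mu(\bx)\,(T\psi)(-\bx)\,(T\vf)(\bx)=\int_{\R^n}d\bl\,\mm(\bl)\,\psi(\bl)\,\vf(\bl).
\end{equation}
\end{enumerate}
\end{theorem}

Thus the relations conjectured in \cite{BDKK3}, namely \eqref{parseval} and its dual, hold on the full $L^2$ spaces. Part (i) confirms the rapid decay of $T\vf$ which was anticipated in \cite[Section 3.1]{BDKK3}. The next two theorems show that neither the conclusion nor the hypothesis of Theorem \ref{thm-iso} can be improved in the obvious way.

\begin{theorem}\label{thm-unit}
For admissible parameters and $n\ge2$ the following are equivalent.
\begin{enumerate}
\item[(a)] There are symmetric measurable weights $W,\hat W$, positive almost everywhere, such that $\int d\bx\,W|T\vf|^2=\int d\bl\,\hat W|\vf|^2<\infty$ for all $\vf\in\cS_{\mm}$.
\item[(b)] The operator $T\colon L^2_{\sym}(\R^n,|\mm|)\to L^2_{\sym}(\R^n,|\mu|)$ is unitary.
\item[(c)] Either \eqref{regimes} holds, or $g\in\{\o_1,\o_2\}$.
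\end{enumerate}
\end{theorem}

So the four regimes of \cite{BK}, together with the free cases $g=\o_1,\o_2$, form a complete list.

\begin{theorem}\label{thm-norm}
For admissible parameters and $n\ge2$
\begin{equation}\label{lower}
\|T\|\ge\max\Bigl(\sup_{\R}|U|,\ \sup_{\R}|\hat U|\Bigr)^{\frac12\lfloor n^2/4\rfloor}.
\end{equation}
If the periods are fixed and $g\in D_{\bo}$ tends to a point $g_0\in\partial D_{\bo}$ other than $0$ and $\o_1+\o_2$, then $\|T\|\ge c\,|g-g_0|^{-\frac12\lfloor n^2/4\rfloor}$ with $c>0$.
\end{theorem}

In particular, the family of operators $T$ has no locally bounded extension to a connected open set of couplings larger than $D_{\bo}$. The two excluded points are true exceptions, since for real periods $\|T\|=1$ on the interval between them. We do not determine the exact value of $\|T\|$, and we say nothing about couplings outside the closure of $D_{\bo}$.

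Theorem \ref{thm-iso} comes from a structural result on the wave function. Let $C_b^\infty$ be the space of smooth functions bounded together with all derivatives, and write $w\bl=(\l_{w(1)},\dots,\l_{w(n)})$ for a permutation $w\in S_n$.

\begin{theorem}\label{thm-waves}
For admissible parameters there are functions $a_w\in C_b^\infty(\R^{2n})$ such that
\begin{equation}\label{waves}
F_n(\bx,\bl)=\sum_{w\in S_n}a_w(\bx,\bl)\,e^{2\pi\imath\,\bx\cdot w\bl},\qquad\bx,\bl\in\R^n.
\end{equation}
In particular, $|\mu(\bx)\,\mm(\bl)|^{1/2}\,|\Psi_{\bl}(\bx)|$ is bounded on $\R^n\times\R^n$.
\end{theorem}

To our knowledge, even the last bound is new for real parameters and general $n$. Estimates of this kind for the Dunkl kernel are the subject of \cite{L}.

The main step of the proof is Proposition \ref{prop-fact}: when the coordinates split into two distant clusters, the wave function factorizes, with an error that is almost uniform in all other variables. We obtain it by shifting contours in the recursion one at a time. This technique, and the accompanying integral estimate, are taken from \cite{HR3}; see \cite{BCDK} for the nonrelativistic version. Induction over the largest gap, modelled on Harish-Chandra's use of constant terms \cite{HC}, then gives Theorem \ref{thm-waves}. The duality is what removes the remaining loss of uniformity, because it lets us choose the largest gap among the coordinates and the spectral variables together.

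\section{Basic estimates}

Fix $r>0$ such that $4r$ is smaller than the real parts of $\o_1,\o_2,\hat\o_1,\hat\o_2,g,g^*,\hat g,\hat g^*$. Constants $C$ depend on $n$ and the parameters, and $C_\delta$ depends also on $\delta$. The number $\delta\in(0,r]$ is arbitrarily small, so in a final estimate a fixed multiple of $\delta$ may be renamed $\delta$.

We constantly use the bounds \eqref{mubound} for $\mm^{\pm1}$ and $\hs$, and the following lemma, proved in Appendix \ref{AppB}. Put
\[
L(\bg,\bl)=\rho(\bg)+\rho(\bl)-\rho(\bg,\bl).
\]

\begin{lemma}\label{lem-int}
Let $\bl\in\R^n$, $J\subset[n]$, $|J|=m+1$ and $0<2n^2\delta\le\pi\hn$. Then
\[
\int_{\R^m}d\bg\,\exp\bigl(\pi\hn\,L(\bg,\bl_J)+\delta\rho(\bg\cup\bl)\bigr)\le C_\delta\,e^{3n^2\delta\rho(\bl)}.
\]
\end{lemma}

\subsection{Shifted recursion}

\begin{lemma}\label{lem-bound}
For $\bx\in\R^n$ the function $\Psi_{\bl}(\bx)$ is holomorphic in the tube $|\Im\l_j|<\nu/2$. If $0\le\Im\l_j\le2r$ for all $j$, then for $n\ge2$
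\begin{equation}\label{MB}
\Psi_{\bl}(\bx'\cup0)=\hat d^{\,n-1}\,e^{-\pi\hat g\,\bbx'}\int_{(\R-\imath\delta)^{n-1}}d\bg\;\frac{\mm(\bg)}{\mm(\bg,\bl)}\,\Psi_{\bg}(\bx'),
\end{equation}
and for all $n$
\begin{equation}\label{apriori}
|\Psi_{\bl}(\bx)|\le C_\delta\exp\Bigl(-(\pi\nu-\delta)\rho(\bx)-(\pi\hn-\delta)\rho(\bl)-2\pi\,\Im\bbl\,\min_jx_j\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The case $n=1$ is clear. Assume the lemma for $n-1$. By \eqref{muK}, \eqref{rec} and \eqref{dual}, for real $\bl$ the value $\Psi_{\bl}(\bx'\cup0)$ equals $G(0)$, where
\[
G(a)=\hat d^{\,n-1}\int_{\R^{n-1}}d\bg\;\frac{\mm(\bg)\,e^{2\pi\imath a\bbx'}\,\Psi_{\bg}(\bx')}{\mm\bigl(\bg+(a-\imath\hat g/2)\be,\ \bl\bigr)}.
\]
The denominator has no zeros when $|\Im(a-\l_j)|<\nu/2$ for all $j$. In this domain the integral converges locally uniformly, by \eqref{apriori} for $n-1$ and the estimate \eqref{Ldecay}. Together with \eqref{shift} this gives the continuation in $\bl$. The relations \eqref{shift} and the symmetry in $\bx$ persist under it.

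For real $a$ a change of variables and \eqref{shift} give $G(a)=G(0)$. Hence $G$ is constant, and the choice $a=\imath\hat g/2-\imath\delta$ yields \eqref{MB}.

In proving \eqref{apriori} we may permute and translate the coordinates so that $\min_jx_j=x_n=0$. Then $\rho(\bx)=\rho(\bx')+\bbx'$. On the contour in \eqref{MB} we have $-3r\le\Im(\gamma_i-\l_j)\le-\delta$ and $\Psi_{\bg}(\bx')=e^{2\pi\delta\bbx'}\Psi_{\Re\bg}(\bx')$. By the induction hypothesis the integrand, together with the prefactor, is at most
\[
C_\delta\exp\Bigl(-\pi\nu\rho(\bx)+2\pi\delta\rho(\bx)-\pi\hn\rho(\bl)+\pi\hn L(\bg,\bl)+\delta\rho(\bg)\Bigr).
\]
It remains to apply Lemma \ref{lem-int}.
\end{proof}

\subsection{Two particles as an example}

For $n=2$ and $\bx=(t,0)$ with $t\ge0$ the formula \eqref{MB} reads
\[
\Psi_{\bl}(t,0)=\hat d\,e^{-\pi\hat gt}\int_{\R-\imath\delta}\frac{e^{2\pi\imath\gamma t}\,d\gamma}{\mm(\gamma-\l_1)\,\mm(\gamma-\l_2)}.
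\]
Move the contour to $\R+\imath r$. The residues at $\l_1$ and $\l_2$ give two plane waves. The new integral contributes $O\bigl((1+|\l_1-\l_2|)e^{-2\pi rt}\bigr)$ to $F_2$. This is small in the region $t\ge|\l_1-\l_2|$, and by duality a similar decomposition holds in the opposite region. The general argument follows the same pattern.

\subsection{Factorization in the general case}

Let $\bx=\bu\cup\bv$, where $\bu\in\R^k$, $\bv\in\R^l$ and $k+l=n$. Put
\begin{equation}\label{Psias}
\Psi^{\as}_{\bl}(\bu;\bv)=e^{-\pi\hat g\sum_{i,j}(u_i-v_j)}\sum_{\substack{I\subset[n]\\|I|=k}}\frac{\Psi_{\bl_I}(\bu)\,\Psi_{\bl_{\bar I}}(\bv)}{\mm(\bl_I,\bl_{\bar I})}.
\end{equation}
Each term of $\hs(\bl)\Psi^{\as}_{\bl}$ is continuous in $\bl\in\R^n$, because the function $\hat s=\hs/\mm$ of one variable is regular and bounded on $\R$.

\begin{proposition}\label{prop-fact}
Let $k,l\ge1$, $\bl\in\R^n$ and $t=\min_iu_i-\max_jv_j\ge0$. Then
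\begin{equation}\label{fact}
\bigl|\hs(\bl)\bigl(\Psi_{\bl}(\bx)-\Psi^{\as}_{\bl}(\bu;\bv)\bigr)\bigr|\le C_\delta\exp\bigl(-\pi\nu\rho(\bx)-2\pi rt+\delta\rho(\bx)+\delta\rho(\bl)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We fix $k$ and use induction on $l$. By continuity we may take the $\l_j$ distinct. Both $\Psi$ and $\Psi^{\as}$ are symmetric in $\bv$ and satisfy the translation rules in \eqref{shift}. So we may assume $\min_jv_j=v_l=0$. Then all coordinates are nonnegative and $\min_iu_i\ge t$.

\emph{Step 1.} In \eqref{MB} write $\Psi_{\bg}(\bx')=\Psi^{\as}_{\bg}(\bu;\bv')+E_{\bg}$. If $l=1$, then $E_{\bg}=0$. If $l\ge2$, the gap between $\bu$ and $\bv'$ is still $t$. Then $\hs(\bg)E_{\bg}$ obeys \eqref{fact} for $n-1$ particles, with the extra factor $e^{2\pi\delta\bbx'}$ coming from the shift of the contour. We have $(n-1)!\,\mm(\bg)=\hs^2(\bg)$ and
\[
\Bigl|\frac{\hs(\bl)\,\hs(\bg)}{\mm(\bg,\bl)}\Bigr|\le C_\delta\,e^{\pi\hn L(\bg,\bl)}.
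\]
Lemma \ref{lem-int} and the equality $\rho(\bx)=\rho(\bx')+\bbx'$ show that the contribution of $E_{\bg}$ satisfies \eqref{fact}.

\emph{Step 2.} The $\binom{n-1}{k}$ terms of $\Psi^{\as}_{\bg}$ contribute equally to \eqref{MB}. Write $\bg=\ba\cup\bb$, where $\ba$ has $k$ entries and $\bb$ has $l-1$. The total contribution is
\[
P=\hat d^{\,n-1}\,e^{-\pi\hat g(\rho(\bu,\bv)+\bbv)}\int_{(\R-\imath\delta)^{n-1}}d\ba\,d\bb\;
\frac{\mm(\ba)\,\mm(\bb)\,\mm(\bb,\ba)}{\mm(\ba,\bl)\,\mm(\bb,\bl)}\,\Psi_{\ba}(\bu)\,\Psi_{\bb}(\bv').
\]
Move the contours of $\alpha_1,\dots,\alpha_k$ one after another to $\R+\imath r$. The numerator stays holomorphic. By \eqref{apriori}, applied to $\ba+\imath\delta\be$, the integrand decays exponentially in the variable being moved. All multiple integrals that arise converge absolutely, by the count made in Step 3.

The only poles crossed are $\alpha_i=\l_j$. By \eqref{muzero}, $2\pi\imath$ times the residue of $1/\mm$ at zero equals $1/\hat d$. Once a residue at $\l_j$ has been taken, the factor $\mm(\ba)$ cancels this pole in the other variables. So the residues are taken at the entries of a subtuple $\bl_I$ with $m=|I|\le k$. A given $I$ arises in $k!/(k-m)!$ ways, which turns the factor $1/k!$ in $\mm(\ba)$ into $1/(k-m)!$. After cancellations we get $P=\sum_{|I|\le k}P_I$, where
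\begin{multline}\label{PI}
P_I=\frac{\hat d^{\,n-m-1}\,e^{-\pi\hat g(\rho(\bu,\bv)+\bbv)}}{\mm(\bl_I,\bl_{\bar I})}
\int_{(\R+\imath r)^{k-m}}d\ba\int_{(\R-\imath\delta)^{l-1}}d\bb\\
\times\frac{\mm(\ba)\,\mm(\bb)\,\mm(\bb,\ba)\,\mm(\bl_I,\ba)}{\mm(\ba,\bl_{\bar I})\,\mm(\bb,\bl_{\bar I})}\,
\Psi_{\bl_I\cup\ba}(\bu)\,\Psi_{\bb}(\bv').
\end{multline}
If $m=k$, there is no $\ba$, and the integral over $\bb$ is the representation \eqref{MB} of $\Psi_{\bl_{\bar I}}(\bv)$. For $l=1$ it is absent, and $\Psi_{\bl_{\bar I}}(0)=1$. Therefore the terms with $|I|=k$ add up exactly to $\Psi^{\as}_{\bl}(\bu;\bv)$.

\emph{Step 3.} Let $m<k$. Since $\hat s$ is bounded,
\[
\Bigl|\frac{\hs(\bl)}{\mm(\bl_I,\bl_{\bar I})}\Bigr|\le C\,e^{\pi\hn(\rho(\bl_I)+\rho(\bl_{\bar I}))}.
\]
Estimate the two wave functions in \eqref{PI} by \eqref{apriori}, and put $\bg=\ba\cup\bb$. In the resulting bound for the integrand of $\hs(\bl)P_I$, the coefficient of $\pi\hn$ in the exponent is
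\begin{multline*}
\rho(\bl_I)+\rho(\bl_{\bar I})+2\rho(\ba)+2\rho(\bb)+\rho(\bb,\ba)+\rho(\bl_I,\ba)\\
-\rho(\bg,\bl_{\bar I})-\rho(\bl_I\cup\ba)-\rho(\bb)=L(\bg,\bl_{\bar I}).
\end{multline*}
The coefficient of $-\pi\nu$ is $\rho(\bu,\bv)+\bbv+\rho(\bu)+\rho(\bv')=\rho(\bx)$. The last term of \eqref{apriori} gives the factor $e^{-2\pi(k-m)r\min u_i}\le e^{-2\pi rt}$. The remaining terms in the exponent are at most $\delta\rho(\bg\cup\bl)$ plus a fixed multiple of $\delta\rho(\bx)$. The tuple $\bg$ has $n-m-1$ entries and $\bl_{\bar I}$ has $n-m$, so Lemma \ref{lem-int} applies. Hence $\hs(\bl)P_I$ satisfies \eqref{fact}.
\end{proof}

We shall use the proposition in normalized form. Multiplying \eqref{Psias} by $\sigma(\bx)\hs(\bl)$ we obtain
\begin{equation}\label{Fas}
F^{\as}=\tau(\bu,\bv)\sum_{|I|=k}\sgn(I)\,\hat s(\bl_I,\bl_{\bar I})\,F_k(\bu,\bl_I)\,F_l(\bv,\bl_{\bar I}),\qquad
\tau(x)=\sigma(x)e^{-\pi\hat gx}.
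\end{equation}
Here $\sgn(I)$ is the sign of the shuffle that moves $I$ to the front. For $t\ge0$ the estimate \eqref{fact} becomes
\begin{equation}\label{Ffact}
|F_n-F^{\as}|\le C_\delta\exp\bigl(-2\pi rt+\delta\rho(\bx)+\delta\rho(\bl)\bigr).
\end{equation}

\section{Boundedness and inversion of the transform}

\subsection{Decomposition into plane waves}

Here we prove Theorem \ref{thm-waves}. Denote by $\cA_n$ the space of functions of the form \eqref{waves}. It is a module over $C_b^\infty(\R^{2n})$. It is invariant under permutations of $\bx$, under permutations of $\bl$, and under the exchange of $\bx$ and $\bl$. We prove that $F_n\in\cA_n$ by induction on $n$, for all admissible parameters at once. The case $n=1$ is clear, so let $n\ge2$.

\emph{Step 1. Partition of unity.} For a nonempty proper subset $J\subset[n]$ put
\[
t_J(\bx)=\min_{j\in J}x_j-\max_{j\notin J}x_j,\qquad \varrho=\rho(\bx)+\rho(\bl).
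\]
If $t$ is the largest gap between neighbouring entries of $\bx$ or of $\bl$, then $\varrho\le n^3t$. Hence the closed sets
\[
A_J=\{n^3t_J(\bx)\ge\varrho\},\qquad \hat A_J=\{n^3t_J(\bl)\ge\varrho\}
\]
cover $\R^{2n}$. Replace them by disjoint measurable subsets with the same union, and convolve the indicator functions with a bump function of integral $1$. This gives a finite partition of unity in $C_b^\infty$, each member of which is supported in the unit neighbourhood of one of the sets.

By the duality and the antisymmetry of $F_n$, it suffices to prove that $\chi F_n\in\cA_n$ for every $\chi\in C_b^\infty$ supported in the unit neighbourhood of $A_{[k]}$, where $1\le k<n$. Let $\Omega$ be the neighbourhood of $A_{[k]}$ of radius $3$. The functions $t=t_{[k]}(\bx)$ and $\varrho$ are Lipschitz, so
\begin{equation}\label{gap}
n^3t\ge\varrho-C\qquad\text{on }\Omega.
\end{equation}

\emph{Step 2. The main term.} By \eqref{gap} the differences $u_i-v_j$ are bounded from below on $\Omega$. Thus $\tau(\bu,\bv)$ has bounded derivatives of all orders on $\Omega$, see Appendix \ref{AppA}. Also $\hat s\in C_b^\infty(\R)$. The formula \eqref{Fas} and the induction hypothesis give $\chi F^{\as}\in\cA_n$.

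\emph{Step 3. The remainder.} Consider the continuous function
\[
E(\bx,\bl)=\bigl(F_n-F^{\as}\bigr)\,e^{-2\pi\imath\,\bx\cdot\bl}.
\]
It remains to show that all derivatives of $E$ are bounded on the unit neighbourhood of $A_{[k]}$. By \eqref{shift}, $E$ is invariant under the translations $(\bx,\bl)\mapsto(\bx+b\be,\bl+a\be)$, and so is $A_{[k]}$. It is therefore enough to consider points $z_0=(\bx,\bl)$ with $\bbx=\bbl=0$. For these $|z_0|\le\varrho_0:=\varrho(z_0)$.

We have two estimates. First, with $c=\pi r/n^3$,
\begin{equation}\label{small}
|E|\le Ce^{-c\varrho}\qquad\text{on }\Omega.
\end{equation}
Where $t\ge0$, this follows from \eqref{gap} and \eqref{Ffact} with $\delta=c$. Where $t<0$, the function $\varrho$ is bounded on $\Omega$, and we use continuity and translation invariance of $E$.

Second, by Lemma \ref{lem-bound} and \eqref{shift}, for real $\bx$ the function $E$ is holomorphic in $|\Im\l_j|\le r$. It is bounded there by $Ce^{B(|\bx|+|\bl|)}$ for some $B$. By duality the same is true with $\bx$ and $\bl$ exchanged. Cauchy's inequalities then bound the $N$-th derivative of $E$ in any single variable by $C_Ne^{2B\varrho_0}$ on the unit ball around $z_0$, with $B$ independent of $N$.

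Let $\theta$ be the translate to $z_0$ of a fixed smooth function that is supported in the unit ball and equals $1$ near the centre. Let $H(\zeta)$ be the Fourier transform of $\theta E$. The estimate \eqref{small}, and integration by parts in the variable with the largest $|\zeta_j|$, give respectively
\[
|H(\zeta)|\le Ce^{-c\varrho_0},\qquad |H(\zeta)|\le C_N\,e^{2B\varrho_0}(1+|\zeta|)^{-N}.
\]
Take the geometric mean with weights $1-\kappa$ and $\kappa=c/(2B+c)$. The exponentials cancel, and $|H(\zeta)|\le C_N(1+|\zeta|)^{-\kappa N}$ for all $N$, uniformly in $z_0$. By Fourier inversion $E$ is smooth near $z_0$, and each of its derivatives at $z_0$ is bounded uniformly in $z_0$.

Thus $\chi E\in C_b^\infty$, so that $\chi(F_n-F^{\as})\in\cA_n$. Theorem \ref{thm-waves} is proved. \hfill$\Box$

\subsection{Isomorphism theorem}

We now prove Theorem \ref{thm-iso}. Multiplication by $\sigma(\bx)/\sqrt{n!}$ maps $L^2_{\sym}(\R^n,|\mu|)$ unitarily onto the antisymmetric functions in $L^2(\R^n)$. It maps $\cS_\mu$ onto the antisymmetric Schwartz functions. By \eqref{TS} and \eqref{F} we have $\sigma\,T\vf=\cT(\hs\vf)$, where
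\begin{equation}\label{calT}
(\cT f)(\bx)=\frac1{n!}\int_{\R^n}d\bl\,F(\bx,\bl)\,f(\bl).
\end{equation}
In the same way $S$ corresponds to the transpose of $\cT$.

Insert \eqref{waves} into \eqref{calT} and permute the integration variables in each term. Then $\cT$ becomes a finite sum of compositions of a permutation with an operator
\[
f\mapsto\int_{\R^n}d\bl\;a(\bx,\bl)\,e^{2\pi\imath\,\bx\cdot\bl}f(\bl),\qquad a\in C_b^\infty(\R^{2n}).
\]
Such an operator is continuous on $\cS(\R^n)$, as one sees by differentiating under the integral and integrating by parts. It is also the pseudodifferential operator with symbol $a$, applied to the inverse Fourier transform of $f$. By the Calder\'on--Vaillancourt theorem \cite{CV}, a pseudodifferential operator with symbol in $C_b^\infty$ is bounded on $L^2(\R^n)$. The same applies to the transpose of $\cT$. Hence $T$ and $S$ are continuous on the Schwartz spaces and bounded on the $L^2$ spaces, and $\|S\|=\|T\|$.

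The functions $\phi=p(\bx)e^{-\bx\cdot\bx}$, where $p$ is a symmetric polynomial, belong to $\cS_\mu$ and satisfy the assumptions of \eqref{BKinv}. They are dense in $L^2_{\sym}(\R^n,|\mu|)$. Indeed, if $f$ is orthogonal to all of them, then the symmetric function $\bar f|\mu|e^{-\bx\cdot\bx}$ has zero moments and an entire Fourier transform, so it vanishes. Thus $TRS=1$ on the whole space. The same identity for the dual parameters reads $SRT=1$. Since $R$ commutes with $S$, we obtain \eqref{inverse} and part (i).

Finally, for $\vf,\psi\in\cS_{\mm}$ Fubini's theorem turns the left-hand side of \eqref{parseval} into $\int d\bl\,\mm\,\psi\cdot RST\vf$, which equals the right-hand side. Both sides are continuous in the $L^2$ norms. \hfill$\Box$

\medskip
Since $F$ is bounded, $\cT$ also maps $L^1$ to $L^\infty$. Interpolation gives the Hausdorff--Young inequality
\[
\|\sigma\,T\vf\|_{L^q(\R^n)}\le C\,\|\hs\vf\|_{L^p(\R^n)},\qquad 1\le p\le2,\quad \frac1p+\frac1q=1.
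\]

\section{Norm of the transform and unitarity}

\subsection{Lower bound for the norm}

Here we prove Theorem \ref{thm-norm}. Fix $\by,\bz\in\R^n$ with $y_1>\dots>y_n$, and put $\hat s(\bl)=\prod_{i<j}\hat s(\l_i-\l_j)$. Apply \eqref{Fas} and \eqref{Ffact} repeatedly with $k=1$ and sufficiently small $\delta$. Since $\tau(x)\to1$ as $x\to+\infty$, we find
\begin{equation}\label{asympt}
F(t\by+\bz,\bl)=\sum_{w\in S_n}\sgn(w)\,\hat s(w\bl)\,e^{2\pi\imath(t\by+\bz)\cdot w\bl}+o(1),\qquad t\to+\infty,
\end{equation}
uniformly for $\bl$ in compact sets.

Let $f$ be a smooth function with compact support in any one of the $n!$ open Weyl chambers. Let $f_t$ be the antisymmetric function that equals $f(\bl)e^{-2\pi\imath t\by\cdot\bl}$ on this chamber. By \eqref{asympt} and the Riemann--Lebesgue lemma, which removes the terms with $w\ne1$,
\[
\lim_{t\to+\infty}(\cT f_t)(t\by+\bz)=\int_{\R^n}d\bl\;e^{2\pi\imath\,\bz\cdot\bl}\,\hat s(\bl)f(\bl)
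\]
for every $\bz$. By antisymmetry, the integral of $|\cT f_t|^2$ over the chamber $x_1>\dots>x_n$ is at most $\|T\|^2\|f\|^2_{L^2}$. Each point $t\by+\bz$ lies in this chamber for large $t$. Fatou's lemma and Plancherel's theorem therefore give $\|\hat sf\|_{L^2}\le\|T\|\,\|f\|_{L^2}$. Since $f$ is arbitrary and $\hat s$ is continuous, $|\hat s(\bl)|\le\|T\|$ for all $\bl\in\R^n$.

Now let the first $\lfloor n/2\rfloor$ entries of $\bl$ be equal to $-a$ and the others be zero. By \eqref{sU}, $|\hat s(0)|=1$ and $|\hat s(-a)|^2=|\hat U(a)|$. Hence $|\hat U(a)|^{\frac12\lfloor n^2/4\rfloor}\le\|T\|$. The same bound for $U$ follows by duality, because $\|S\|=\|T\|$. This proves \eqref{lower}.

At a point $g_0\in\partial D_{\bo}$ other than $0$ and $\o_1+\o_2$, one of the numbers $g_0,g_0^*,\hat g_0,\hat g_0^*$ is purely imaginary and nonzero. The right-hand side of \eqref{lower} is invariant under the duality and under $g\mapsto g^*$. So we may assume that this number is $g_0$. At the real point $\imath g_0$, the formulae \eqref{U} and \eqref{S2eq} give
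\[
U(\imath g_0)=\frac{S_2(\o_1-g_0)\,S_2(\o_2-g_0)\,S_2(g+g_0)}{S_2(g-g_0)}.
\]
As $g\to g_0$, the numerator has a finite nonzero limit, while the denominator has a simple zero. This proves the second statement. \hfill$\Box$

\subsection{Unitarity regimes}

It remains to prove Theorem \ref{thm-unit}. The implication (b)$\Rightarrow$(a) is trivial. Note that by \eqref{inverse} the kernel of $\cT^{-1}$ on antisymmetric functions is $\epsilon F(\bx,-\bl)/n!$, where $\epsilon=(-1)^{n(n-1)/2}$.

\medskip\noindent
(a)$\Rightarrow$(b). Put $m=W/|\mu|$ and $\hat m=\hat W/|\mm|$. Polarization and Theorem \ref{thm-iso}(i) give
\[
\int d\bx\;m\,\overline{\cT f}\;h=\int d\bl\;\hat m\,\bar f\;\cT^{-1}h
\]
for all antisymmetric Schwartz functions $f,h$. The finiteness assumption makes $m$ and $\hat m$ locally integrable off the walls. Taking $f$ and $h$ with compact supports off the walls, we get
\[
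m(\bx)\,|F(\bx,\bl)|=\hat m(\bl)\,|F(\bx,-\bl)|\qquad\text{almost everywhere}.
\]
The function $F$ is real analytic in each tuple and is not identically zero, so it is nonzero almost everywhere. Multiplying the last identity by its copy at $(\bx,-\bl)$ gives $m^2(\bx)=\hat m(\bl)\hat m(-\bl)$. Multiplying it by its copy at $(-\bx,\bl)$, and using $|F(-\bx,\bl)|=|F(\bx,-\bl)|$, gives $\hat m^2(\bl)=m(\bx)m(-\bx)$. Hence $m$ and $\hat m$ equal the same constant. So $T$ is an invertible isometry.

\medskip\noindent
(b)$\Rightarrow$(c). By \eqref{lower} we have $|U|\le1$ on $\R$. Since $U(x)U(-x)=1$, it follows that $|U|=1$. Inserting \eqref{S2int} into \eqref{U} we recover Ruijsenaars' formula \cite{R2}
\[
\ln U(x)=-2\imath\int_0^\infty\frac{dt}t\,\sin(2xt)\,\Phi(t),\qquad
\Phi(t)=\frac{\sh(at)\,\sh(bt)}{\sh(\o_1t)\,\sh(\o_2t)},
\]
where $a=g-\o_1$ and $b=g-\o_2$. The function $\Phi$ decays exponentially. Differentiating $\ln|U|=0$ we see that the cosine transform of $\Im\Phi$ vanishes. Thus $\Phi$ is real on $\R$.

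Suppose that $g\notin\{\o_1,\o_2\}$, so that $\Phi(0)\ne0$. In the expansion of $\ln(z^{-1}\sh z)$, the coefficients of $z^{2k}$, $k\ge1$, are real and nonzero. Expanding $\ln(\Phi(t)/\Phi(0))$ we conclude that all the numbers
\[
p_k=a^{2k}+b^{2k}-\o_1^{2k}-\o_2^{2k},\qquad k\ge1,
\]
are real. By Newton's identities this gives an equality of multisets
\begin{equation}\label{multi}
\{a^2,\,b^2,\,\bar\o_1^2,\,\bar\o_2^2\}=\{\bar a^2,\,\bar b^2,\,\o_1^2,\,\o_2^2\}.
\end{equation}
Note also that $p_1=-2gg^*\ne0$. There are two cases.

If neither $a^2$ nor $b^2$ lies in $\{\o_1^2,\o_2^2\}$, then \eqref{multi} forces $\{\bar\o_1^2,\bar\o_2^2\}=\{\o_1^2,\o_2^2\}$. The periods have positive real parts, so $\{\bar\o_1,\bar\o_2\}=\{\o_1,\o_2\}$. Now both $g+g^*$ and $gg^*$ are real. Hence $\bar g\in\{g,g^*\}$, and \eqref{regimes} holds.

Otherwise, since $g,g^*\ne0$, one of $g,g^*$ equals $2\o_1$ or $2\o_2$. Both $\Phi$ and the condition \eqref{regimes} are invariant under $g\mapsto g^*$ and under the exchange of periods. So we may take $g=2\o_1$, that is $a=\o_1$. Then \eqref{multi} reduces to $\{b^2,\bar\o_2^2\}=\{\bar b^2,\o_2^2\}$, where $b^2-\o_2^2=p_1\ne0$. Hence $\o_2$ is real. Since $\Phi(0)=2\o_1/\o_2-1$ is real, so are $\o_1$ and $g$. Again \eqref{regimes} holds.

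\medskip\noindent
(c)$\Rightarrow$(b). For the regimes \eqref{regimes} this is the result of \cite{BDKK3,BK}; we include the short argument in our normalization. It suffices to show that $\overline{F(\bx,\bl)}$ is a constant multiple of $F(\bx,-\bl)$. Indeed, in that case $\cT^*\cT$ is a positive scalar on antisymmetric functions, and it equals $1$ because $\|T\|=\|T^{-1}\|$.

Conjugating \eqref{rec} gives
\[
\overline{F(\bx,\bl;g|\bo)}=\epsilon\,F(\bx,-\bl;\bar g|\bar\bo).
\]
The function $F$ is symmetric in the periods. By \eqref{S2eq} we have $\mu(\bx;g)=\eta^2(\bx)\mu(\bx;g^*)$, and so $\sigma(\bx;g)=\pm\eta(\bx)\sigma(\bx;g^*)$ with a constant sign. Together with the dual relation and \eqref{refl}, this shows that the substitution $g\mapsto g^*$ changes $F$ at most by a sign. This settles the regimes \eqref{regimes}.

Finally, let $g=\o_1$; the case $g=\o_2$ is symmetric. Then
\[
\mu(x)=2\imath\sh\frac{\pi x}{\o_2},\qquad K(x)=\frac1{2\ch(\pi x/\o_2)},\qquad d=\frac1{\o_2},\qquad \mm(\l)=2\imath\sh\pi\o_2\l.
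\]
Thus $F$ depends only on $\o_2$, and it is holomorphic for $\Re\o_2>0$. For real periods, the evaluation of the free wave functions in \cite{HR1} states that $F$ is a constant multiple of $\det\bigl(e^{2\pi\imath x_j\l_k}\bigr)$. By \eqref{asympt} the constant is $(-\imath)^{n(n-1)/2}$. This identity extends to complex $\o_2$ by analyticity, and the determinant has the required property. \hfill$\Box$

\appendix

\section{The double sine function}\label{AppA}

The facts about $S_2$ listed here can be found in \cite[Appendix A]{BDKK3}. The function $S_2(z)$ is meromorphic and symmetric in the periods. It satisfies
\begin{equation}\label{S2eq}
\frac{S_2(z)}{S_2(z+\o_1)}=2\sin\frac{\pi z}{\o_2},\qquad S_2(z)\,S_2(\o_1+\o_2-z)=1.
\end{equation}
These relations give $S_2(z)S_2(z+\o_1+\o_2)=-S_2(z+\o_1)S_2(z+\o_2)$, and hence the second equality in \eqref{U}. The zeros of $S_2$ are the points $-m_1\o_1-m_2\o_2$ with integers $m_j\ge0$. Its poles are the points $m_1\o_1+m_2\o_2$ with $m_j\ge1$. As $z\to0$ we have $S_2(z)\sim2\pi z/\sqrt{\o_1\o_2}$. For $0<\Re z<\Re(\o_1+\o_2)$
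\begin{equation}\label{S2int}
\ln S_2(z)=\int_0^\infty\frac{dt}{2t}\biggl(\frac{\sh[(2z-\o_1-\o_2)t]}{\sh(\o_1t)\sh(\o_2t)}-\frac{2z-\o_1-\o_2}{\o_1\o_2t}\biggr).
\end{equation}
Finally, by Barnes' asymptotics, see \cite[Appendix A]{BDKK1},
\begin{equation}\label{muas}
\mu(x)=e^{\pm\pi\hat g(x+\imath g^*/2)}\,(1+o(1)),\qquad\Re x\to\pm\infty,
\end{equation}
uniformly in horizontal strips.

We record the consequences used in the text. The dual statements are obtained by adding hats and exchanging $\nu$ with $\hn$. The function $\mu(x)=S_2(\imath x)S_2(g^*-\imath x)$ is holomorphic in the strip $|\Im x|\le4r$. Its only zero in the strip $-\hn<\Im x\le4r$ is $x=0$, and
\begin{equation}\label{muzero}
\mu(x)=2\pi\imath\,d\,x+O(x^2).
\end{equation}
Therefore $\mu(x)\mu(-x)/x^2$ is even, holomorphic and nonvanishing in the strip $|\Im x|<4r$, and it has an even holomorphic square root there. Multiplying this root by $x$ gives $\sigma(x)$. By \eqref{muas} the sign can be chosen so that $\sigma(x)e^{-\pi\hat gx}\to1$ as $\Re x\to+\infty$. From \eqref{muas} we also get
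\begin{equation}\label{mubound}
|\mu(x)|\le Ce^{\pi\nu|\Re x|},\qquad|\sigma(x)|\le Ce^{\pi\nu|\Re x|},\qquad|\mu(x)|^{-1}\le Ce^{-\pi\nu|\Re x|}.
\end{equation}
The first two bounds hold for $|\Im x|\le3r$. The third holds in any horizontal strip that stays at a positive distance from the zeros of $\mu$.

The function $s=\sigma/\mu$ is holomorphic and bounded for $|\Im x|\le3r$, and
\begin{equation}\label{sU}
s^2(-x)=-U(x),\qquad U(0)=1.
\end{equation}
The function $\tau(x)=\sigma(x)e^{-\pi\hat gx}$ is bounded in every half-strip $|\Im x|\le3r$, $\Re x\ge-C$. By Cauchy's inequalities, $s\in C_b^\infty(\R)$, and all derivatives of $\tau$ are bounded on half-lines $[-C,\infty)$.

\section{Some inequalities}\label{AppB}

We prove Lemma \ref{lem-int}. The inequality $L\le0$ is in \cite[Appendix B]{BDKK3}, and integrals of this type are estimated in \cite{HR3}. We need a version with explicit decay.

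For $t\in\R$ let $p(t)$ and $q(t)$ be the numbers of entries of $\bl_J$ and of $\bg$ that exceed $t$. A distance $|a-b|$ is the measure of the set of $t$ separating $a$ from $b$. Hence
\begin{align*}
L(\bg,\bl_J)&=\int_\R dt\,\bigl[q(m-q)+p(m+1-p)-p(m-q)-q(m+1-p)\bigr]\\
&=-\int_\R dt\,(p-q)(p-q-1).
\end{align*}
The last integrand is nonnegative, because $p-q$ is an integer. For $t>\max_j\l_j$ it equals $q(q+1)\ge2q$. For $t<\min_j\l_j$ it equals $(m-q)(m-q+1)\ge2(m-q)$. Therefore
\begin{equation}\label{Ldecay}
L(\bg,\bl_J)\le-2\Delta(\bg),\qquad
\Delta(\bg)=\sum_{i=1}^m\operatorname{dist}\bigl(\gamma_i,\,[\min_j\l_j,\max_j\l_j]\bigr).
\end{equation}
Any two entries of $\bg\cup\bl$ differ by at most $\rho(\bl)+\Delta(\bg)$, and there are fewer than $2n^2$ pairs. Since $2n^2\delta\le\pi\hn$, the integral in Lemma \ref{lem-int} is at most
\[
e^{2n^2\delta\rho(\bl)}\int_{\R^m}d\bg\;e^{-\pi\hn\Delta(\bg)}
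\le e^{2n^2\delta\rho(\bl)}\Bigl(\rho(\bl)+\frac2{\pi\hn}\Bigr)^m
\le C_\delta\,e^{3n^2\delta\rho(\bl)}.
\]
This proves the lemma. \hfill$\Box$

\begin{thebibliography}{BDKK4}

\bibitem[BCDK]{BCDK} N. Belousov, L. Cherepanov, S. Derkachov, S. Khoroshkin, \emph{Calogero--Sutherland hyperbolic system and Heckman--Opdam $\mathfrak{gl}_n$ hypergeometric function}, Selecta Math. (N.S.) \textbf{32} (2026), arXiv:2508.18864.

\bibitem[BDKK1]{BDKK1} N. Belousov, S. Derkachov, S. Kharchev, S. Khoroshkin, \emph{Baxter operators in Ruijsenaars hyperbolic system I. Commutativity of $Q$-operators}, Ann. Henri Poincar\'e \textbf{25} (2024) 3207--3258, arXiv:2303.06383.

\bibitem[BDKK2]{BDKK2} N. Belousov, S. Derkachov, S. Kharchev, S. Khoroshkin, \emph{Baxter operators in Ruijsenaars hyperbolic system II. Bispectral wave functions}, Ann. Henri Poincar\'e \textbf{25} (2024) 3259--3296, arXiv:2303.06382.

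\bibitem[BDKK3]{BDKK3} N. Belousov, S. Derkachov, S. Kharchev, S. Khoroshkin, \emph{Baxter operators in Ruijsenaars hyperbolic system III. Orthogonality and completeness of wave functions}, Ann. Henri Poincar\'e \textbf{25} (2024) 3297--3332, arXiv:2307.16817.

\bibitem[BDKK4]{BDKK4} N. Belousov, S. Derkachov, S. Kharchev, S. Khoroshkin, \emph{Baxter operators in Ruijsenaars hyperbolic system IV. Coupling constant reflection symmetry}, Commun. Math. Phys. \textbf{405} (2024), arXiv:2308.07619.

\bibitem[BK]{BK} N. Belousov, S. Khoroshkin, \emph{Ruijsenaars spectral transform}, arXiv:2411.19659.

\bibitem[CV]{CV} A. P. Calder\'on, R. Vaillancourt, \emph{On the boundedness of pseudo-differential operators}, J. Math. Soc. Japan \textbf{23} (1971) 374--378.

\bibitem[DKKSS]{DKKSS} P. Di Francesco, R. Kedem, S. Khoroshkin, G. Schrader, A. Shapiro, \emph{Ruijsenaars wavefunctions as modular group matrix coefficients}, arXiv:2402.14214.

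\bibitem[HC]{HC} Harish-Chandra, \emph{Spherical functions on a semisimple Lie group I, II}, Amer. J. Math. \textbf{80} (1958) 241--310, 553--613.

\bibitem[HR1]{HR1} M. Halln\"as, S. Ruijsenaars, \emph{Joint eigenfunctions for the relativistic Calogero--Moser Hamiltonians of hyperbolic type. I. First steps}, Int. Math. Res. Not. (2014), arXiv:1206.3787.

\bibitem[HR3]{HR3} M. Halln\"as, S. Ruijsenaars, \emph{Joint eigenfunctions for the relativistic Calogero--Moser Hamiltonians of hyperbolic type. III. Factorized asymptotics}, Int. Math. Res. Not. (2021) 4679--4708, arXiv:1905.12918.

\bibitem[L]{L} L. Langen, \emph{Uniform bounds on the Dunkl kernel}, arXiv:2607.02176.

\bibitem[R1]{R1} S. N. M. Ruijsenaars, \emph{Complete integrability of relativistic Calogero--Moser systems and elliptic function identities}, Commun. Math. Phys. \textbf{110} (1987) 191--213.

\bibitem[R2]{R2} S. N. M. Ruijsenaars, \emph{First order analytic difference equations and integrable quantum systems}, J. Math. Phys. \textbf{38} (1997) 1069--1146.

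\end{thebibliography}

\end{document}
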